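\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\begin{document}

\title{A Fermionic Proof of the Bosonization of\\
Admissible Representations of $U_q(\widehat{sl}_2)$ at Level $-\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koyama's theorem that four irreducible
$U_q(\widehat{sl}_2)$-modules of level $-1/2$ are kernels of an operator on
bosonic Fock spaces. Each Drinfeld current is factored into two free fermions
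and one exponential. Irreducibility then follows by comparing the eigenvalues
of a single diagonal operator, with no character formula and no classical
limit. The factorization also gives the $q$-vertex operators of both types.
\end{abstract}

\section{Introduction}

The admissible representations of Kac and Wakimoto \cite{kw} include four
$\widehat{sl}_2$-modules of level $-1/2$. Feingold and Frenkel \cite{ff} had
realized these modules by quadratic expressions in a $\beta$-$\gamma$ system.
Koyama \cite{k} found their $q$-analogues inside the Fock spaces of two bosons,
as kernels of an operator $Q$, and used them to write down the $q$-vertex
operators of Frenkel and Reshetikhin \cite{fr}.

In \cite{k}, the current $X^+(z)$ is expanded as a sum of three exponentials.
The Drinfeld relations and the commutativity with $Q$ are checked on these
summands by cancelling delta functions. For irreducibility, the character of
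$\Ker Q$ is computed from a resolution, summed by a theta function identity,
and compared with Lu's form \cite{lu} of the Kac-Wakimoto formula. One then
specializes to $q=1$ as in Lusztig \cite{l}. The extension to
$U_q(C_n^{(1)})$ by Jing, Koyama and Misra \cite{jkm} takes the same route, and
we know of no other proof.

For $q=1$, the $\beta$-$\gamma$ system can be written as
$\beta=\theta^+e^{\phi}$, $\gamma=\theta^-e^{-\phi}$. Here $\phi$ is a boson,
and $\theta^+=\partial\xi$, $\theta^-=\eta$ come from a fermionic
$\xi$-$\eta$ system \cite{fms}. They are the symplectic fermions \cite{kau},
whose role at level $-1/2$ is studied in \cite{lmrs,r}. The two root currents
are multiples of $\theta^\pm\partial\theta^\pm e^{\pm2\phi}$.

Our purpose is to show that this picture survives the deformation, and to prove
the main theorem of \cite{k} from it. If $\partial$ is replaced by a
$q$-difference in the definition of $\theta^+$, Koyama's currents become
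\[
X^\pm(z)=\mp\frac{\theta^\pm(q^{1/2}z)\,\theta^\pm(q^{-1/2}z)\,Y^\pm(z)}
{(q-q^{-1})z},
\]
where $Y^\pm(z)$ is a single exponential. Then $Q=\eta_0$ visibly commutes with
the currents, and the quadratic Drinfeld relations come from
$\theta^\pm(z)^2=0$. The theorem reduces to the irreducibility of the even and
odd halves of an exterior algebra under a Clifford algebra's even part.

Several ingredients are borrowed. The description of $\Ker Q$ by the
$\xi$-$\eta$ system is used in \cite{m,k}, and the field $\theta^+$ occurs in
\cite{k,jkm}. Deformed fermions appear at positive level in Bernard \cite{b},
and zeros and poles of quantum currents are studied by Ding and Miwa
\cite{dm}. Removing the Heisenberg algebra is the $Z$-algebra method of
Lepowsky and Wilson \cite{lw}; see Jing \cite{j} for the quantum case. What we
add is the factorization (Lemma 3.3) and the eigenvalue argument (Lemma 3.4).

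Section 2 fixes the notation and recalls two standard facts on free fermions.
Section 3 states the main theorem and derives it from a proposition and the two
lemmas, which are proved in Sections 5.1--5.3. Sections 4 and 5.4 are a
supplement on the $q$-vertex operators, and the main theorem does not depend on
them. No result of \cite{k} is assumed.

\section{Preliminaries}

Let $q$ be an indeterminate and $\KK=\mathbb{Q}(q^{1/8})$. (The eighth root is
needed only for $q^d$. Everything else works over $\mathbb{Q}(q^{1/4})$.) Put
$s=q^{1/2}$ and
\[
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\quad
[n]_s=\frac{s^n-s^{-n}}{s-s^{-1}},\quad
\delta(z)=\sum_{n\in\ZZ}z^n,\quad
(Df)(z)=\frac{f(sz)-f(s^{-1}z)}{(s-s^{-1})z}.
\]

We use Drinfeld's presentation \cite{d} of $U_q=U_q(\widehat{sl}_2)$. At level
$-1/2$ the central element $\gamma^{1/2}$ acts as $q^{-1/4}$. A module of this
level is given by commuting invertible operators $K,q^d$, operators $h_k$
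$(k\ne0)$ and currents $X^\pm(z)=\sum_n x^\pm_nz^{-n-1}$ such that
\begin{gather}
[K,h_k]=0,\quad Kx_n^\pm K^{-1}=q^{\pm2}x_n^\pm,\quad
q^dh_kq^{-d}=q^kh_k,\quad q^dx^\pm_nq^{-d}=q^nx^\pm_n,\tag{R1}\\
[h_k,h_l]=\delta_{k+l,0}\frac{[2k][-k/2]}{k},\qquad
[h_k,X^\pm(z)]=\pm\frac{[2k]}{k}q^{\pm|k|/4}z^kX^\pm(z),\tag{R2}\\
(z-q^{\pm2}w)X^\pm(z)X^\pm(w)+(w-q^{\pm2}z)X^\pm(w)X^\pm(z)=0,\tag{R3}\\
[X^+(z),X^-(w)]=
\frac{\delta(sz/w)\psi^+(q^{1/4}z)-\delta(sw/z)\psi^-(q^{1/4}w)}
{(q-q^{-1})zw},\tag{R4}
\end{gather}
where $\psi^\pm(z)=K^{\pm1}\exp\bigl(\pm(q-q^{-1})\sum_{k>0}h_{\pm k}z^{\mp k}\bigr)$.
The Chevalley generators are
\[
e_1=x_0^+,\quad f_1=x_0^-,\quad t_1=K,\quad
e_0=x_1^-K^{-1},\quad f_0=Kx^+_{-1},\quad t_0=s^{-1}K^{-1}.
\]
Omitting $q^{\pm d}$ gives the subalgebra $U_q'$. A vector on which $K=q^l$ and
$q^d=q^m$ has weight $-(l+\frac12)\Lambda_0+l\Lambda_1+m\delta$. We write
$V(\lambda)$ for the irreducible module with highest weight $\lambda$.

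Let $[b_m,b_n]=m\delta_{m+n,0}$. For $l\in\ZZ$, let $\cB_l$ be the Fock space
whose vacuum $\ket{l}$ satisfies $b_n\ket{l}=0$ $(n>0)$ and
$b_0\ket{l}=l\ket{l}$. We call $l$ the charge, and $e^{P_b}$ raises it by one.
On $\cB=\bigoplus_l\cB_l$ put
\[
Y_b^\pm(z)=\exp\Bigl(\pm\sum_{k>0}\frac{b_{-k}}{k}z^k\Bigr)
\exp\Bigl(\mp\sum_{k>0}\frac{b_k}{k}z^{-k}\Bigr)e^{\pm P_b}z^{\pm b_0},
\]
and write $Y_b^+(z)=\xi(z)=\sum\xi_nz^{-n}$ and
$Y_b^-(z)=\eta(z)=\sum\eta_nz^{-n-1}$. Colons always denote the bosonic normal
ordering, in which the factors are arranged as in this formula. Thus
\begin{equation}\label{bb}
Y_b^\pm(z)Y_b^\pm(w)=(z-w)\,\no{Y_b^\pm(z)Y_b^\pm(w)}.
\end{equation}
The two standard facts are as follows (\cite{kac}, \S5.2 and \S3.3).

\medskip\noindent{\bf Boson-fermion correspondence.}
We have $\{\xi_m,\eta_n\}=\delta_{m+n,0}$ and
$\{\xi_m,\xi_n\}=\{\eta_m,\eta_n\}=0$. The vector $\ket0$ is killed by $\xi_n$
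$(n>0)$ and $\eta_n$ $(n\ge0)$. The ordered square-free monomials in the other
modes, applied to $\ket0$, form a basis of $\cB$.

\medskip\noindent{\bf Wick's theorem.}
A product of free fermion fields is a sum over all sets of disjoint pairs of
factors. Each term is the product of the contractions of the pairs, the
fermionic normal ordered product of the remaining factors, and the sign of the
rearrangement.

\medskip
Call a series of operators in $z,w$ \emph{regular} if, on each vector, the
exponents of $z$ and $w$ are bounded below. Normal ordered products are
regular. A regular series that vanishes at $z=cw$ is $z-cw$ times a regular
series, because its homogeneous parts on a vector are Laurent polynomials. In a
product of a field at $z$ and a field at $w$, in this order, rational functions
are expanded in powers of $w/z$.

\section{Construction of representation}

Let $a_n$ $(n\ne0)$ satisfy the relations of the $h_n$ in (R2). For
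$l\in\frac12\ZZ$, let $\cA_l$ be their Fock space with vacuum $\ket l$, on
which $a_0$ acts as $l$. The operator $e^{P_a}$ raises $l$ by one. Put
\[
Y^\pm(z)=\exp\Bigl(\pm\sum_{k>0}\frac{a_{-k}}{[-k/2]}q^{\pm k/4}z^k\Bigr)
\exp\Bigl(\mp\sum_{k>0}\frac{a_k}{[-k/2]}q^{\pm k/4}z^{-k}\Bigr)
e^{\pm2P_a}z^{\mp2a_0}.
\]
Let $\widetilde\cF=\bigoplus\cA_{l_1}\otimes\cB_{l_2}$, with vacuum vectors
$\ket{l_1,l_2}$. The degree operator $\bar d$ gives degree $n$ to $a_n$ and
$b_n$, and degree $(l_1^2-l_2^2+l_2)/2$ to $\ket{l_1,l_2}$. Then $\xi_n$,
$\eta_n$ and the coefficient of $z^{2-n}$ in $Y^\pm(z)$ all have degree $n$.
The next two statements are Proposition 3.1 and Theorem 3.2 of \cite{k}.

\begin{stmt}{Proposition 3.1.}
The operators $K=q^{a_0}$, $h_k=a_k$, $q^d=q^{\bar d}$ and
\begin{align*}
X^+(z)&=\Bigl(\frac{\no{\xi(z)\,(D^2\xi)(z)}}{s+s^{-1}}
-\no{(D\xi)(sz)\,(D\xi)(s^{-1}z)}\Bigr)Y^+(z),\\
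X^-(z)&=\frac{\no{\eta(sz)\eta(s^{-1}z)}}{s+s^{-1}}\,Y^-(z)
\end{align*}
define a representation of $U_q$ of level $-1/2$ on $\widetilde\cF$.
\end{stmt}

Put $Q=\eta_0$. For $i=1,\dots,4$ let
\[
\cF_i=\bigoplus_l\Ker\bigl(Q|_{\cA_{l-\sigma}\otimes\cB_l}\bigr),
\]
where $\sigma$ and the range of $l$ are given in the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l|l}
i&\sigma&l&\lambda_i&u_i\\ \hline
1&0&\text{even}&-\frac12\Lambda_0&\ket{0,0}\\
2&0&\text{odd}&-\frac32\Lambda_0+\Lambda_1-\frac12\delta&b_{-1}\ket{1,1}\\
3&\frac12&\text{even}&-\frac12\Lambda_1+\frac18\delta&\ket{-\frac12,0}\\
4&\frac12&\text{odd}&\Lambda_0-\frac32\Lambda_1+\frac18\delta&\ket{-\frac32,-1}
\end{array}
\]

\begin{stmt}{Theorem 3.2.}
The space $\cF_i$ is a $U_q$-submodule of $\widetilde\cF$. It is irreducible,
even over $U_q'$, and is isomorphic to $V(\lambda_i)$ with highest weight
vector $u_i$.
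\end{stmt}

We introduce the fermions $\theta^+(z)=(D\xi)(z)$ and $\theta^-(z)=\eta(z)$,
with modes $\theta^\pm(z)=\sum\theta^\pm_nz^{-n-1}$. Since
$\theta_n^+=-[n]_s\xi_n$,
\begin{equation}\label{cl}
\{\theta^+_m,\theta^-_n\}=[n]_s\,\delta_{m+n,0},\qquad
\{\theta^\pm_m,\theta^\pm_n\}=0.
\end{equation}
In particular $Q=\theta^-_0$ anticommutes with every $\theta^\pm_n$. Its kernel
$\cS\subset\cB$ is spanned by the basis monomials that do not contain $\xi_0$.
So $\cS$ is the exterior algebra on $\theta^\pm_{-n}$ $(n>0)$, applied to
$\ket0$, and both $\theta_0^\pm$ vanish on it. Write
$\cS=\cS^{\rm even}\oplus\cS^{\rm odd}$ according to the length of a monomial,
which has the parity of its charge. Finally, put
\[
Z^\pm(z)=\theta^\pm(sz)\,\theta^\pm(s^{-1}z)=\sum_nZ^\pm_nz^{-n-2}.
\]

\begin{stmt}{Lemma 3.3.}
The currents of Proposition 3.1 are
$\displaystyle X^\pm(z)=\mp\frac{Z^\pm(z)Y^\pm(z)}{(q-q^{-1})z}$.
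\end{stmt}

\begin{stmt}{Lemma 3.4.}
Each of $\cS^{\rm even}$ and $\cS^{\rm odd}$ is irreducible under the operators
$Z^\pm_n$ $(n\in\ZZ)$.
\end{stmt}

\noindent{\it Proof of Theorem 3.2.}
The operator $Q$ has degree $0$ and commutes with $Z^\pm(z)$. By Lemma 3.3 it
commutes with $U_q$. Since $X^\pm(z)$ adds $\pm2$ to both $l_1$ and $l_2$, each
$\cF_i$ is a submodule.

Identify every $\cA_l$ with $R=\KK[a_{-1},a_{-2},\dots]$. Then
$\cF_i=R\otimes\cS^{\rm even}$ or $R\otimes\cS^{\rm odd}$. Let $W\ne0$ be a
$U_q'$-submodule, and put $\Omega=\{v\mid1\otimes v\in W\}$. For $k>0$, the
operator $h_{-k}$ is multiplication by $a_{-k}$, and $h_k$ is a nonzero multiple
of $\partial/\partial a_{-k}$. Hence $W=R\otimes\Omega$. (Given an element of
$W$, differentiate to isolate the coefficient of a longest monomial, subtract
that term, and repeat.)

Since $K$ preserves $W$, the space $\Omega$ is graded by charge. If
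$v\in\Omega$ has charge $l$, the coefficient of $1\in R$ in
$X^\pm(z)(1\otimes v)$ is
\[
\mp(q-q^{-1})^{-1}z^{\mp2(l-\sigma)-1}Z^\pm(z)v .
\]
So $\Omega$ is stable under all $Z_n^\pm$, and Lemma 3.4 gives $W=\cF_i$.

It remains to consider $u_i$. We have $\theta^+_{-1}\ket0=b_{-1}\ket1$ and
$\theta^-_{-1}\ket0=\ket{-1}$, so $u_i\in\cF_i$, and its weight is $\lambda_i$.
A monomial of charge $l$ in $\cS$ contains at least $|l|$ distinct modes of one
of the two fermions. Therefore a vector of charge $l$ in $\cF_i$ has degree at
most
\[
m(l)=\frac{(l-\sigma)^2}2-\frac{|l|(|l|+1)}2=
\begin{cases}-|l|/2&(\sigma=0),\\ \frac18-\max(l,0)&(\sigma=\frac12).\end{cases}
\]
For $i=1,2,3,4$, the vector $u_i$ has charge $l=0,1,0,-1$ and degree $m(l)$. In
each case $m(l+2)<m(l)$ and $m(l-2)<m(l)+1$. Now $e_1$ changes charge and
degree by $(2,0)$, and $e_0$ changes them by $(-2,1)$. Thus $e_1u_i=e_0u_i=0$,
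and the irreducible module $\cF_i$ is $V(\lambda_i)$.\hfill$\Box$

\section{The $q$-vertex operators}

\subsection{Definition}

Let $V_z$ be the level $0$ module with basis $v_\pm$ over $\KK[z^{\pm1}]$,
where $z$ has degree $1$, $Kv_\pm=q^{\pm1}v_\pm$ and
\[
e_1v_-=v_+,\quad f_1v_+=v_-,\quad e_0v_+=zv_-,\quad f_0v_-=z^{-1}v_+ .
\]
We use the coproduct $e_i\mapsto e_i\otimes1+t_i\otimes e_i$,
$f_i\mapsto f_i\otimes t_i^{-1}+1\otimes f_i$. In this section and in Section
5.4, the grading of $\cF_i$ is shifted so that $u_i$ has degree $0$. The
$q$-vertex operators of types I and II \cite{fr} are $U_q$-homomorphisms into
completed tensor products,
\[
\sum_\pm\Phi_\pm(z)\otimes v_\pm:\cF_i\to\cF_j\,\widehat\otimes\,V_z,\qquad
\sum_\pm v_\pm\otimes\Psi_\pm(z):\cF_i\to V_z\,\widehat\otimes\,\cF_j .
\]
Write $[x,y]_c=xy-cyx$. The conditions are that these maps preserve weights and
satisfy
\begin{equation}\label{iw}
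\begin{array}{ll|ll}
{}[\Phi_-,e_1]=0&[\Phi_-,f_0]_{q^{-1}}=0&
[\Psi_+,f_1]=0&[\Psi_+,e_0]_{q^{-1}}=0\\
{}[\Phi_-,f_1]_q=\Phi_+&[\Phi_-,e_0]=zt_0\Phi_+&
[\Psi_+,e_1]_q=\Psi_-&[\Psi_+,f_0]=z^{-1}t_0^{-1}\Psi_-\\
{}[\Phi_+,f_1]_{q^{-1}}=0&[\Phi_+,e_0]=0&
[\Psi_-,e_1]_{q^{-1}}=0&[\Psi_-,f_0]=0\\
{}[\Phi_+,e_1]=t_1\Phi_-&[\Phi_+,f_0]_q=z^{-1}\Phi_-&
[\Psi_-,f_1]=t_1^{-1}\Psi_+&[\Psi_-,e_0]_q=z\Psi_+ .
\end{array}
\end{equation}

\subsection{Bosonizations}

Put $c_k=(s^k+s^{-k})/[2k]$ and $\phi^\pm(z)=J^\pm(z)\theta^\pm(z)$, where
\[
J^\pm(z)=\exp\Bigl(\mp\sum_{k>0}c_ka_{-k}q^{\mp k/4}z^k\Bigr)
\exp\Bigl(\pm\sum_{k>0}c_ka_kq^{\mp k/4}z^{-k}\Bigr)e^{\pm P_a}z^{\mp a_0}.
\]
The following is Theorem 4.2 of \cite{k}.

\begin{stmt}{Theorem 4.1.}
For $(i,j)$, $r$ and $r'$ as in the table, the operators
\[
\Phi_-=r\,\phi^+(q^{3/2}z),\quad\Phi_+=[\Phi_-,f_1]_q,\qquad
\Psi_+=r'\phi^-(q^{-1/2}z),\quad\Psi_-=[\Psi_+,e_1]_q
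\]
are the components of $q$-vertex operators from $\cF_i$ to $\cF_j$. The
coefficient of $u_j$ in $\Phi_\tau u_i$ and in $\Psi_\tau u_i$ is $1$.
\[
\begin{array}{c|cccc}
(i,j)&(1,2)&(2,1)&(3,4)&(4,3)\\ \hline
\tau&-&+&+&-\\
r&1&-q^{3/2}z&-q^{3/4}z^{1/2}&-q^{3/4}z^{1/2}\\
r'&-q^{-1}&q^{-1/2}z&q^{-1/4}z^{1/2}&q^{-5/4}z^{1/2}
\end{array}
\]
\end{stmt}

\section{Proofs}

\subsection{Proof of Lemma 3.3}

Put $\kappa=(s-s^{-1})z$, so that $(s+s^{-1})\kappa=(q-q^{-1})z$. By
\eqref{bb}, $Z^-(z)=\kappa\,\no{\eta(sz)\eta(s^{-1}z)}$, which is the claim for
$X^-$.

For $X^+$, write $A=\xi(qz)$, $B=\xi(z)$ and $C=\xi(q^{-1}z)$. Then
\[
\theta^+(sz)=\frac{A-B}{s\kappa},\qquad
\theta^+(s^{-1}z)=\frac{B-C}{s^{-1}\kappa},\qquad
(D^2\xi)(z)=\frac{s^{-1}A-(s+s^{-1})B+sC}{\kappa^2}.
\]
Between colons, $A,B,C$ commute. So the factor in front of $Y^+(z)$ in
Proposition 3.1 is
\[
-\frac{M}{(s+s^{-1})\kappa^2},\qquad
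M=s\,\no{AB}+s^{-1}\no{BC}-(s+s^{-1})\,\no{AC}.
\]
On the other hand, \eqref{bb} gives $B^2=0$ and
$Z^+(z)=\kappa^{-2}(AB+BC-AC)=M/\kappa$.\hfill$\Box$

\subsection{Proof of Proposition 3.1}

By Lemma 3.3, (R1) follows from the charges and degrees of the modes, and (R2)
follows from the definition of $Y^\pm(z)$. Put
\begin{align*}
\Delta(z,w)&=(z-qw)(z-w)(z-q^{-1}w),\\
\Pi(z,w)&=(z-s^3w)(z-sw)(z-s^{-1}w)(z-s^{-3}w).
\end{align*}
Note that $\Delta$ is antisymmetric and $\Pi$ is symmetric. Since
$[2k]/[-k/2]=-(s^{3k}+s^k+s^{-k}+s^{-3k})$,
\begin{equation}\label{yy}
Y^\pm(z)Y^\pm(w)=\frac{\no{Y^\pm(z)Y^\pm(w)}}{(z-q^{\pm2}w)\Delta(z,w)},\qquad
Y^\pm(z)Y^\mp(w)=\Pi(z,w)\,\no{Y^\pm(z)Y^\mp(w)}.
\end{equation}

\medskip\noindent{\it Relation} (R3).
The series $Z^\pm(z)Z^\pm(w)$ is a product of four mutually anticommuting
fields. Hence it is regular and symmetric in $z,w$. It vanishes at
$z=qw,\,w,\,q^{-1}w$, where two of the four arguments coincide. So it equals
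$\Delta(z,w)\Gamma(z,w)$ with $\Gamma$ regular and antisymmetric. By
\eqref{yy},
\[
(z-q^{\pm2}w)X^\pm(z)X^\pm(w)=
\frac{\no{Y^\pm(z)Y^\pm(w)}\,\Gamma(z,w)}{(q-q^{-1})^2zw}.
\]
The right side is antisymmetric, which is (R3).

\medskip\noindent{\it Relation} (R4).
By \eqref{yy},
\begin{equation}\label{xx}
[X^+(z),X^-(w)]=-\frac{\no{Y^+(z)Y^-(w)}}{(q-q^{-1})^2zw}\,
\Pi(z,w)\,[Z^+(z),Z^-(w)].
\end{equation}
By \eqref{cl}, the contraction of $\theta^\pm(z)\theta^\mp(w)$ is $\mp G(z,w)$,
where
\[
G(z,w)=\frac1{(z-sw)(z-s^{-1}w)}=\sum_{n>0}[n]_s\,z^{-n-1}w^{n-1}.
\]
As a rational function, $G$ is symmetric. So Wick's theorem gives the same
expression for $Z^+(z)Z^-(w)$ and $Z^-(w)Z^+(z)$, with its rational
coefficients expanded in $w/z$ and in $z/w$ respectively. The denominator of
each $G(s^{\pm1}z,s^{\pm1}w)$ divides $\Pi$, for all four choices of signs.
Thus the terms with at most one contraction do not contribute to
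$\Pi\,[Z^+(z),Z^-(w)]$. The terms with two contractions add up to
\[
G(s^{-1}z,sw)G(sz,s^{-1}w)-G(sz,sw)G(s^{-1}z,s^{-1}w)
=\frac1{\Pi(z,w)}-G(z,w)^2 .
\]
Multiplication by $\Pi$ turns this into
\[
1-(z-s^3w)(z-s^{-3}w)G(z,w)=(q-q^{-1})(s-s^{-1})\,zw\,G(z,w).
\]
Subtracting the two expansions, we obtain
\[
\Pi(z,w)\,[Z^+(z),Z^-(w)]=(q-q^{-1})\bigl(\delta(sw/z)-\delta(sz/w)\bigr).
\]
Finally, the definition of $Y^\pm$ and the identity
$s^{-k}-s^k=(q-q^{-1})[-k/2]$ give
\[
\no{Y^+(z)Y^-(sz)}=\psi^+(q^{1/4}z),\qquad
\no{Y^+(sw)Y^-(w)}=\psi^-(q^{1/4}w).
\]
So \eqref{xx} is (R4).\hfill$\Box$

\subsection{Proof of Lemma 3.4}

All mode indices in this proof are nonzero, since $\theta_0^\pm$ vanish on
$\cS$. We have
\begin{equation}\label{zn}
Z_n^\pm=\sum_{i<j,\ i+j=n}(s^{j-i}-s^{i-j})\,\theta^\pm_i\theta^\pm_j,
\end{equation}
and only finitely many terms act nontrivially on a given vector. We shall
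separate these terms by means of the operator
\[
H=[Z_0^-,Z_0^+].
\]
Put $g_j=(q^j-q^{-j})[j]_s$. From \eqref{cl} and \eqref{zn} we get
$[Z_0^\pm,\theta_j^\pm]=0$ and $[Z_0^\pm,\theta_j^\mp]=\mp g_j\theta_j^\pm$.
Hence
\[
[H,\theta_j^\pm]=\pm g_j^2\,\theta_j^\pm .
\]
Since also $H\ket0=0$, the operator $H$ is diagonal in the monomial basis, and
$\theta_i^\pm\theta_j^\pm$ shifts its eigenvalues by $\pm(g_i^2+g_j^2)$. For
$i<j$ and $i+j=n$, the Laurent polynomial $g_i^2+g_j^2$ in $s$ has top degree
\[
6\max(|i|,|j|)-2=3(|n|+j-i)-2 .
\]
So different terms of \eqref{zn} produce different shifts.

Let $\Omega\neq0$ be a subspace of $\cS^{\rm even}$ or $\cS^{\rm odd}$ that is
stable under all $Z^\pm_n$. It is stable under $H$, so it contains the
$H$-eigencomponents of each of its vectors. If $v\in\Omega$ is an eigenvector,
the eigencomponents of $Z_n^\pm v$ are the individual terms of \eqref{zn}
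applied to $v$. Therefore $\Omega$ is stable under every
$\theta_i^\pm\theta_j^\pm$. It is also stable under $\theta_i^+\theta_j^-$,
because for any $v$ and all large $k$,
\[
(\theta_i^+\theta_k^+)(\theta_{-k}^-\theta_j^-)v=-[k]_s\,\theta_i^+\theta_j^-v .
\]
By \eqref{cl}, $\Omega$ is then stable under every product of an even number of
modes.

Take $0\ne v\in\Omega$ and a longest monomial occurring in $v$. The product of
the corresponding annihilation modes sends $v$ to a nonzero multiple of
$\ket0$. A product of creation modes then gives any prescribed monomial. If
that monomial has the parity of $v$, the total number of modes used is even.
So $\Omega$ contains every monomial of that parity.\hfill$\Box$

\medskip
This completes the proof of Theorem 3.2.

\subsection{Proof of Theorem 4.1}

As in \cite{k}, we reduce \eqref{iw} to three relations; here both types are
treated together. Fix $\epsilon=\pm$ and write $p=q^{\epsilon}$,
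$\phi=\phi^\epsilon(z)$, $X=X^{-\epsilon}$ and $x_n=x_n^{-\epsilon}$. We claim
that
\begin{gather}
[\phi,X^\epsilon(w)]=0,\tag{A}\\
z\,[\phi,x_n]_p=p\,[\phi,x_{n+1}]_{p^{-1}},\tag{B}\\
C_n:=\phi x_n^2-[2]\,x_n\phi x_n+x_n^2\phi=0.\tag{C}
\end{gather}
The contraction factor of $J^\epsilon(z)$ and $Y^\epsilon(w)$ is $G(z,w)$ in
either order. Those of $J^\epsilon(z)Y^{-\epsilon}(w)$ and
$Y^{-\epsilon}(w)J^\epsilon(z)$ are $(z-w)(z-p^{-1}w)$ and $(w-z)(w-p^{-1}z)$.

The regular series
$\theta^\epsilon(z)Z^\epsilon(w)=Z^\epsilon(w)\theta^\epsilon(z)$ vanishes at
both poles of $G$. This proves (A). Next, $\Delta$ clears the denominators of
$G(z,s^{\pm1}w)$, so $\Delta(z,w)[\theta^\epsilon(z),Z^{-\epsilon}(w)]=0$ by
Wick's theorem. This says that $(z-pw)\phi X(w)=(pz-w)X(w)\phi$, which is (B).

By (R3), $x_{n+1}x_n=p^{-2}x_nx_{n+1}$. Together with (B), this gives
\[
C_n=\frac pz\,\bigl[[\phi,x_{n+1}]_{p^{-1}},x_n\bigr]_{p^{-1}}
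=\frac1{pz}\,\bigl[[\phi,x_n]_p,x_{n+1}\bigr]_p=z^{-2}C_{n+1}.
\]
For a fixed vector $v$ and large $n$ we have $x_nv=0$. So (C) follows if
$x_n^2\phi v=0$ for large $n$. In the Wick expansion of $X(w)\phi$, the factor
$(w-z)(w-p^{-1}z)$ cancels every pole except $w=pz$. Hence, for a constant $c$,
\[
X(w)\phi=\text{regular}+\frac{c\,T(z)}{w-pz},\qquad
T(z)=\no{J^\epsilon(z)Y^{-\epsilon}(pz)}\,\theta^{-\epsilon}(p^{3/2}z).
\]
Thus $x_n\phi v=c(pz)^nT(z)v$ for large $n$. In $X(w)T(z)$ the bosonic
contraction factor is $(w-pz)^{-1}(w-p^2z)^{-1}$, and the three fermions give a
regular series vanishing at both poles. So $X(w)T(z)$ is regular, and
$x_nT(z)v=0$ for large $n$. This proves (C).

We now check \eqref{iw}, using $K\phi^\pm K^{-1}=q^{\pm1}\phi^\pm$. The first
row follows from (A). By (B),
\[
[\Phi_-,x_1^-]_{q^{-1}}=sz\,\Phi_+,\qquad
[\Psi_+,x^+_{-1}]_{q^{-1}}=(sz)^{-1}\Psi_- .
\]
These formulas and the definitions give the second row. They also show that the
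third row is (C) for $n=0,1,0,-1$ in turn. By the first two rows, the left
sides in the last row are
\[
-[\Phi_-,[e_1,f_1]]_q,\quad z^{-1}t_0^{-1}[\Phi_-,[e_0,f_0]]_{q^{-1}},\quad
[\Psi_+,[e_1,f_1]]_q,\quad -zt_0[\Psi_+,[e_0,f_0]]_{q^{-1}}.
\]
Substituting $[e_k,f_k]=(t_k-t_k^{-1})/(q-q^{-1})$ gives the right sides.

Since $\phi^\pm$ anticommutes with $Q$ and adds $\pm1$ to $l_1$ and $l_2$, it
maps $\cF_i$ to $\cF_j$. Its coefficient of $z^{-n-1/2}$ has $\bar d$-degree
$n$. With the powers of $z$ in $r$ and $r'$, the maps therefore preserve the
shifted degrees.

For the normalization, Lemma 3.3 and \eqref{zn} give
\[
f_1u_2=\theta^-_{-1}\ket{-1,0},\qquad
[2]_s\,f_1u_3=\theta^-_{-2}\theta^-_{-1}\ket{-\tfrac52,0}.
\]
By \eqref{cl}, the coefficients of $u_j$ in $\phi^+(y)u_1$, $\phi^+(y)f_1u_2$,
$\phi^+(y)f_1u_3$, $\phi^+(y)u_4$ are
\[
1,\quad -y^{-1},\quad -y^{-1/2},\quad -y^{-1/2}.
\]
At $y=q^{3/2}z$ these are the values of $1/r$. For type II, the relevant terms
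of $\phi^-(y)u_1$ and $\phi^-(y)u_4$ are $f_1u_2$ and $y^{-1/2}[2]_sf_1u_3$.
Moreover $e_1f_1u_2=u_2$ and $[2]_se_1f_1u_3=-u_3$. So the coefficients of
$u_j$ in $-qe_1\phi^-(y)u_1$, $\phi^-(y)u_2$, $\phi^-(y)u_3$,
$-qe_1\phi^-(y)u_4$ are
\[
-q,\quad y^{-1},\quad y^{-1/2},\quad qy^{-1/2}.
\]
At $y=q^{-1/2}z$ these are the values of $1/r'$. The omitted halves of the
$q$-commutators contribute nothing, because $u_j$ does not occur in the image
of $f_1$ and $e_1u_i=0$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{b} D. Bernard, Vertex operator representations of the quantum affine
algebra $U_q(B_r^{(1)})$, Lett. Math. Phys. {\bf17} (1989), 239--245.
\bibitem{dm} J. Ding and T. Miwa, Quantum current operators I. Zeros and poles
of quantum current operators and the condition of quantum integrability, Publ.
RIMS {\bf33} (1997), 277--284.
\bibitem{d} V. G. Drinfeld, A new realization of Yangians and quantized affine
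algebras, Soviet Math. Dokl. {\bf36} (1988), 212--216.
\bibitem{ff} A. J. Feingold and I. B. Frenkel, Classical affine algebras, Adv.
Math. {\bf56} (1985), 117--172.
\bibitem{fr} I. B. Frenkel and N. Yu. Reshetikhin, Quantum affine algebras and
holonomic difference equations, Commun. Math. Phys. {\bf146} (1992), 1--60.
\bibitem{fms} D. Friedan, E. Martinec and S. Shenker, Conformal invariance,
supersymmetry and string theory, Nucl. Phys. {\bf B271} (1986), 93--165.
\bibitem{j} N. Jing, Quantum $Z$-algebras and representations of quantum affine
algebras, arXiv:math/9806043.
\bibitem{jkm} N. Jing, Y. Koyama and K. C. Misra, Bosonic realizations of
$U_q(C_n^{(1)})$, J. Algebra {\bf200} (1998), 155--172.
\bibitem{kac} V. G. Kac, {\it Vertex Algebras for Beginners}, 2nd ed., Amer.
Math. Soc., 1998.
\bibitem{kw} V. G. Kac and M. Wakimoto, Modular invariant representations of
infinite-dimensional Lie algebras and superalgebras, Proc. Natl. Acad. Sci. USA
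{\bf85} (1988), 4956--4960.
\bibitem{kau} H. G. Kausch, Symplectic fermions, Nucl. Phys. {\bf B583} (2000),
513--541.
\bibitem{k} Y. Koyama, Bosonization of admissible representations of
$U_q(\widehat{sl}_2)$ at level $-\frac12$ and $q$-vertex operators,
arXiv:q-alg/9605029.
\bibitem{lw} J. Lepowsky and R. L. Wilson, The structure of standard modules I,
Invent. Math. {\bf77} (1984), 199--290.
\bibitem{lmrs} F. Lesage, P. Mathieu, J. Rasmussen and H. Saleur, The
$\widehat{su}(2)_{-1/2}$ WZW model and the $\beta\gamma$ system, Nucl. Phys.
{\bf B647} (2002), 363--403.
\bibitem{lu} S. Lu, Some results on modular invariant representations, in {\it
Infinite-Dimensional Lie Algebras and Groups}, World Scientific, 1989.
\bibitem{l} G. Lusztig, Quantum deformations of certain simple modules over
enveloping algebras, Adv. Math. {\bf70} (1988), 237--249.
\bibitem{m} A. Matsuo, A $q$-deformation of Wakimoto modules, primary fields and
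screening operators, Commun. Math. Phys. {\bf160} (1994), 33--48.
\bibitem{r} D. Ridout, $\widehat{sl}(2)_{-1/2}$ and the triplet model,
arXiv:1001.3960.
\end{thebibliography}

\end{document}
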